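\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\GG}{\mathcal G}
\newcommand{\EE}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Power law mutation rates beyond the stopping time]{Individual-based models with power law mutation rate: ties, accumulating invasions and failure of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

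\begin{abstract}
Consider an asexual population with logistic competition, carrying capacity $K$, and mutations of probability $K^{-1/\alpha}$ along the edges of a finite graph. Coquille, Kraut and Smadi proved that, under non-degeneracy assumptions, the exponents of the subpopulation sizes converge on the $\log K$ time scale up to a stopping time. We show that for all parameters the exponents are tight, and that their limit points solve a reflection problem. We then extend the convergence to simultaneous invasions, accumulating invasions, vanishing fitnesses, oscillating residents and integer $\alpha$. The main hypothesis is an averaging property of the Lotka--Volterra subsystems. On a strongly connected graph of diameter less than $\alpha$, it is necessary and sufficient for convergence at all times from all initial conditions. Unconditional convergence is false: on an open set of parameters the exponents do not converge even in law, and for $\alpha=1$ their limit can be random.
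\end{abstract}
\maketitle

\section{Introduction}

Individual-based models of \emph{adaptive dynamics} describe evolution through single births, deaths and mutations, in a population that competition keeps at a size of order $K$ \cite{FM04}. If mutations are very rare, each invasion ends before the next one starts \cite{Cha06}. If the mutation probability is
\[
\mu_K=K^{-1/\alpha},\qquad \alpha>0,
\]
then subpopulations of many different orders $K^{\beta_v}$ are present together, and one studies the exponents $\beta_v$ on the time scale $\log K$ \cite{DM11,BCS19,CMT21}. See \cite{KB19} for a deterministic counterpart and \cite{BK26} for an overview.

For a general finite trait graph, the reference result is Theorem 2.2 of Coquille, Kraut and Smadi \cite{CKS}. It constructs a piecewise affine limit one invasion at a time, assuming that $\alpha\notin\N$ and that no invasion fitness vanishes. The construction stops when two traits invade together, when an invasion does not lead to a unique stable equilibrium, or when a trait appears or disappears exactly at an invasion time. Being an induction over invasions, it also cannot pass a time at which they accumulate, as they do in Example 5 of that paper.

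Esser and Kraut \cite{EK} keep these hypotheses and treat longer time scales. Some of the obstacles have been overcome in other settings. Costa, Czuppon and Forien \cite{CCF26} pass an accumulation time in a predator--prey model with two types per species, after modifying its competition rates. Billiard, Mian, Smadi and T\'obi\'as \cite{BMST26} study a single mutant among residents that follow a stable hyperbolic cycle. Closest to our approach is the work of Champagnat and Henry \cite{CH19} on a deterministic model with finitely many traits and no extinction. They characterise the limit under stability assumptions on all subsystems, and we borrow their idea of reading the immediate future from the set of dominant traits.

In this paper we replace the induction over invasions by an argument that is local in time. For arbitrary parameters, the limit points of the exponents solve a reflection problem (Theorem \ref{ThmLimit}). Convergence can be continued past any time at which the dominant traits have well-defined time averages, unless a fit trait is caught exactly at the extinction threshold (Theorem \ref{ThmConv}). This recovers the theorem of \cite{CKS} and covers ties, accumulation times, zero fitnesses and integer $\alpha$. When the graph is strongly connected with diameter less than $\alpha$, we obtain a necessary and sufficient condition for convergence at all times (Corollary \ref{CorAll}). It holds for every diagonally stable or symmetric positive semidefinite competition matrix, whatever the birth and death rates. It does not require the residents to reach an equilibrium.

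One would like convergence at all times for all parameters, or at least for almost all. We show that both statements are false. Our examples are the following.
\begin{itemize}
\item In Example \ref{ExCycle} we continue the accelerating cycle of \cite{CKS} past its accumulation time.
\item In Example \ref{ExNo} three successive invasions lead from a single resident to a heteroclinic cycle. The exponents then have no limit in law, on an open set of parameters.
\item In Example \ref{ExRandom}, where $\alpha=1$, a trait survives with probability tending to $1-e^{-1/2}$, so that the limit is random.
\end{itemize}

Several ingredients are known. The time averages of Lotka--Volterra systems and the criterion for permanence that we adapt are classical \cite{Jan87,HS98}. The divergence of time averages near heteroclinic cycles is described in \cite{ML75,Gau92}. Logarithmic limits with a reflecting boundary are used in the physics literature \cite{AB24}. An optimisation over lineages that stay above a threshold appears, without competition, in \cite{CMMT26}.

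Section \ref{SecResults} contains the model and the results, Section \ref{SecExamples} the examples, and Section \ref{SecProofs} the proofs. The probabilistic estimates are proved in the Appendix.

\section{Limits on the $\log K$ time scale}\label{SecResults}

\subsection{Model}
Let $\GG=(V,E)$ be a finite directed graph without loops, and let $d(v,w)\in\{0,1,\dots,\infty\}$ be its directed distance. Write $N^K_v$ for the number of individuals of trait $v\in V$. Each of them
\begin{itemize}
\item gives birth at rate $b_v>0$; with probability $\mu_K=K^{-\kappa}$, where $\kappa:=1/\alpha$, the trait of the child is drawn from a law $m(v,\cdot)$, and otherwise it is $v$;
\item dies at rate $d_v+\sum_w c_{v,w}N^K_w/K$, where $d_v,c_{v,w}\ge0$ and $c_{v,v}>0$.
\end{itemize}
For $v\ne w$ we have $m(v,w)>0$ if and only if $(v,w)\in E$. Put
\[
r_v:=b_v-d_v,\qquad C:=(c_{v,w}),\qquad f(n):=r-Cn,\qquad n^K:=N^K/K,\qquad \ell:=\log K.
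\]
The exponents, the integrated densities and the integrated fitnesses are
\[
\beta^K_v(t):=\frac{\log(1+N^K_v(t\ell))}{\ell},\qquad
L^K(t):=\int_0^t n^K(s\ell)\,ds,\qquad F^K(t):=rt-CL^K(t).
\]
We write \emph{w.h.p.} for ``with probability tending to one as $K\to\infty$''. The following is assumed throughout.

\begin{assumption}\label{AssInit}
In probability, $\beta^K(0)$ converges to a deterministic $\beta^0\in[0,1]^V$ such that $\beta^0_w\ge\beta^0_v-\kappa$ for all $(v,w)\in E$. There is a constant $A_0$ such that, w.h.p., $\sum_vN^K_v(0)\le A_0K$ and $N^K_w(0)=0$ whenever $\beta^0_w=0$.
\end{assumption}

The initial exponents of \cite{CKS} are $\beta^0_w=\max_{v\in\mathbf v_0}(1-\kappa d(v,w))_+$, for a set $\mathbf v_0$ of residents.

For $S\subset V$ we identify $\R_+^S$ with the vectors of $\R_+^V$ that vanish off $S$. The \emph{Lotka--Volterra system on $S$} is
\begin{equation}\label{LV}
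\dot y_v=y_vf_v(y),\qquad y\in\R_+^S .
\end{equation}
Its equilibria form a compact set $\EE_S$. An equilibrium $e$ is \emph{saturated in $S$} if $f_v(e)\le0$ for all $v\in S$. It is \emph{stable in $S$} if it is asymptotically stable for the flow on $\R^S_+$.

\begin{definition}\label{DefLineage}
Let $F$ be a Lipschitz function with values in $\R^V$. A \emph{lineage} ending at $(w,t)$ consists of a path $v_0,\dots,v_k=w$ in $\GG$ with $\beta^0_{v_0}>0$, and times $0=t_0\le t_1\le\dots\le t_{k+1}=t$. Its \emph{weights} are the functions $\psi_i$ on $[t_i,t_{i+1}]$ determined by
\[
\psi_0(0)=\beta^0_{v_0},\qquad \psi_i(t_i)=\psi_{i-1}(t_i)-\kappa,\qquad \psi_i-F_{v_i}\ \text{is constant}.
\]
The lineage is \emph{viable} if all its weights are nonnegative. We denote by $B_w(t)$ the largest final weight $\psi_k(t)$ of a viable lineage ending at $(w,t)$, and set $B_w(t)=-\infty$ if there is none.
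\end{definition}

The maximum exists because viable lineages on $[0,t]$ have a bounded number of steps. Note that $B(0)\vee0=\beta^0$.

\subsection{Results}
The first result needs no assumption on the parameters.

\begin{theorem}\label{ThmLimit}
The sequence $(\beta^K,L^K)$ is tight in $\mathbb D(\R_+,\R^V\times\R^V)$, and every limit point $(\beta,L)$ is almost surely Lipschitz. Put $F(t)=rt-CL(t)$ and $S(t)=\{v:\beta_v(t)=1\}$, and define $B$ from $F$. Almost surely:
\begin{enumerate}[(i)]
\item $0\le\beta_w\le1\wedge(B_w\vee0)$ for all $w$, and $\beta_w\ge\beta_v-\kappa$ for all $(v,w)\in E$.
\item The function $\beta_w-F_w$ is nondecreasing on every interval where $\beta_w>0$. It is constant there if moreover $\beta_w>\beta_v-\kappa$ for all $v$ with $(v,w)\in E$.
\item For almost every $t$, we have $\dot L(t)\in\EE_{S(t)}$ and $f_v(\dot L(t))=0$ for all $v\in S(t)$.
\end{enumerate}
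\end{theorem}

Thus, as long as mutation and extinction do not intervene, $x=1-\beta$ satisfies $x(t)=x(0)-rt+CL(t)\ge0$, and $L_v$ increases only when $x_v=0$. This is the Skorokhod problem in the orthant with reflection matrix $C$, compare \cite{HR81}. By (iii), the time-averaged densities are at an equilibrium even if the densities themselves are not.

We turn to convergence. Let $T_*\in[0,\infty]$ be the supremum of the times $t$ such that $(\beta^K,F^K)$ converges in probability, uniformly on $[0,t]$, to a deterministic pair $(\beta,F)$ with $\beta=B\vee0$. If $T_*<\infty$, this convergence holds on $[0,T_*]$ as well (Section \ref{SecLimit}). Our task is to decide when $T_*$ can be finite, and to compute $\beta$.

\begin{definition}\label{DefAv}
\begin{enumerate}
\item Let $y^j$ be solutions of \eqref{LV} on $S$ and let $T_j\to\infty$. The sequence $(y^j,T_j)$ is \emph{admissible} if $y^j(0)$ is bounded and $\log y^j_v(0)=o(T_j)$ for all $v\in S$. The set $S$ is \emph{averaging} if
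\[
\frac1{T_j}\int_0^{T_j}f(y^j(\sigma))\,d\sigma
\]
converges in $\R^V$ for every admissible sequence. The limit is then independent of the sequence, and we call it $\varphi(S)$.
\item The population \emph{rests at} an equilibrium $\bar n$ on an open interval $J$ if $n^K(s\ell)\to\bar n$ in probability, locally uniformly in $s\in J$. We say \emph{just after $t$} if $J=(t,t+\eps)$ for some $\eps>0$, and define \emph{just before $t$} similarly.
\end{enumerate}
\end{definition}

\begin{definition}\label{DefCrit}
Let $t\le T_*$ be finite. The slope $\varphi\in\R^V$ is \emph{prescribed} at $t$ if
\begin{enumerate}[(a)]
\item $S(t)$ is averaging and $\varphi=\varphi(S(t))$, or
\item the population rests at $\bar n$ just after $t$ and $\varphi=f(\bar n)$.
\end{enumerate}
A trait $u$ is \emph{marginal} at $t$ if $B_u(t)=0$. It is \emph{fed} if there is $v\neq u$ with $\beta_v(t)=\kappa d(v,u)$ such that either $\varphi_v>0$, or (b) holds with $\bar n_v>0$. The time $t$ is \emph{critical} if some marginal trait $u$ with $\varphi_u>0$ is not fed.
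\end{definition}

The second way of being fed means $d(v,u)=\alpha$, so it occurs only for integer $\alpha$.

\begin{theorem}\label{ThmConv}
Let $\alpha>0$ be arbitrary and let $t\le T_*$ be finite. If a slope $\varphi$ is prescribed at $t$ and $t$ is not critical, then $t<T_*$. Moreover, for all small $h\ge0$, we have $F(t+h)=F(t)+h\varphi$ and
\begin{equation}\label{formula}
\beta_w(t+h)=0\vee\max_{u:\,B_u(t)\ge0}\big[\beta_u(t)+h\varphi_u-\kappa d(u,w)\big],\qquad w\in V.
\end{equation}
\end{theorem}

The next two propositions give ways to check (a) and (b). A square matrix $M$ is \emph{diagonally stable} if there is a positive diagonal matrix $D$ with $z^\top DMz>0$ for all $z\ne0$.

\begin{proposition}\label{PropAv}
\begin{enumerate}[(i)]
\item A set $S$ is averaging if $f$ is constant on
\[
H_S:=\{n\in\operatorname{conv}\EE_S:\ f_v(n)\le0\text{ for all }v\in S\}.
\]
In this case $\varphi(S)$ is that constant.
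\item Suppose there is a positive diagonal matrix $D$ with $z^\top DCz>0$ whenever $Cz\ne0$. Then every $S$ is averaging, and $\varphi(S)=f(\bar n)$ for any equilibrium $\bar n$ that is saturated in $S$.
\end{enumerate}
\end{proposition}

Part (ii) covers diagonally stable and symmetric positive semidefinite matrices, in particular constant competition with any number of neutral traits. Part (i) applies when $S$ has a positive equilibrium and $f_v\le0$, $v\in S$, holds nowhere on the convex hull of the boundary equilibria. This is the classical sufficient condition for permanence \cite{Jan87,HS98}, which does not ask the positive equilibrium to be stable.

\begin{proposition}\label{PropRest}
Let $t\le T_*$ be finite and $S=S(t)$. The population rests at $\bar n$ just after $t$ in each of the following cases.
\begin{enumerate}[(i)]
\item The matrix $(c_{v,w})_{v,w\in S}$ is diagonally stable, and $\bar n$ is the unique equilibrium saturated in $S$.
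\item $t=0$, $\bar n$ is stable in $S$, and w.h.p.\ $(n^K_v(0))_{v\in S}$ lies in a fixed compact subset of its basin of attraction.
\item $\bar n$ is stable in $S$ and the population rests at $\bar n$ just before $t$. It then rests at $\bar n$ on a neighbourhood of $t$.
\item Just before $t$ the population rests at an equilibrium $\bar m$ that is stable in its support $R$, and $S=R\cup\{w\}$ with $f_w(\bar m)>0$. Moreover, $\bar n$ is stable in $S$ and attracts all solutions on $S$ that start close enough to $\bar m$ with $y_w>0$.
\end{enumerate}
\end{proposition}

\begin{corollary}\label{CorAll}
\begin{enumerate}[(i)]
\item If every $S\subset V$ is averaging, then $T_*$ is infinite or critical, and Theorem \ref{ThmConv} determines $(\beta,F)$ up to $T_*$.
\item Let $\GG$ be strongly connected with diameter less than $\alpha$. Consider the initial conditions in which $\beta^0_v=1$ for some $v$ with $r_v>0$. The following are equivalent:
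\begin{enumerate}[(1)]
\item every $S\subset V$ is averaging;
\item $T_*=\infty$ for every such initial condition;
\item $\beta^K(t)$ converges in law for every such initial condition and every $t$.
\end{enumerate}
\item If $C$ is diagonally stable, then (2) holds for every strongly connected graph of diameter at most $\alpha$. Just after each $t$, the population rests at the equilibrium saturated in $S(t)$.
\end{enumerate}
\end{corollary}

\begin{remark}\label{RemKink}
A time $t>0$ at which $F$ has the same slope $\varphi$ on both sides is not critical. Indeed, let $u$ be marginal with $\varphi_u>0$, and take a viable lineage ending at $(u,t)$. Just before $t$ it occupies a trait $v\neq u$, since otherwise its weight would have been negative. As $B_u(t)=0$, its weight at $(v,t)$ equals $\beta_v(t)=\kappa d(v,u)$. If $\varphi_v\le0$, making the last steps slightly earlier would give $B_u(t)>0$. Hence $u$ is fed.
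\end{remark}

\begin{remark}
We recover the theorem of \cite{CKS} as follows. As in its proof, we take the initial resident densities to be bounded away from zero, and the successive equilibria to be asymptotically stable and globally attracting. Parts (ii)--(iv) of Proposition \ref{PropRest} then prescribe the slope at every time before the construction of \cite{CKS} stops. For $\alpha\notin\N$ no trait is marginal at time $0$, so by Remark \ref{RemKink} only invasion times can be critical. If no invasion fitness vanishes, a marginal trait at such a time is one that disappears or appears at that very moment. These are the coincidences that conditions (iv)(c) and (iv)(d) of \cite{CKS} serve to exclude.
\end{remark}

\begin{remark}
Examples \ref{ExNo} and \ref{ExRandom} show that neither hypothesis of Theorem \ref{ThmConv} can be removed. We do not describe the behaviour after a general critical time. We also do not know whether critical times are absent for almost all parameters on an arbitrary graph, or whether global attractivity in all subsystems, with non-zero invasion fitnesses, implies averaging.
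\end{remark}

\section{Phenomena beyond the stopping time}\label{SecExamples}

\subsection{Accumulating invasions}
For $r_v>0$, let $\bar n(v)$ be the positive equilibrium on $\{v\}$ and $f_{w,v}:=f_w(\bar n(v))$. As in \cite{CKS}, $w\gg v$ means $f_{w,v}>0>f_{v,w}$.

\begin{example}\label{ExCycle}
Let $\GG$ be the cycle $1\to2\to3\to1$, with $\alpha>2$, all $r_v>0$, and $\beta^0=(1,1-\kappa,1-2\kappa)$. Assume $1\gg2$, $2\gg3$, $3\gg1$, and $\rho_1\rho_2\rho_3\le1$, where
\[
\rho_1=\frac{|f_{1,3}|}{f_{2,3}},\qquad \rho_2=\frac{|f_{3,2}|}{f_{1,2}},\qquad \rho_3=\frac{|f_{2,1}|}{f_{3,1}}.
\]
\end{example}

Here every set is averaging. Clearly $H_{\{v\}}=\{\bar n(v)\}$. A pair with $w\gg v$ has no positive equilibrium, since $f_{v,w}$ and $f_{w,v}$ would have the same sign. As $f_w$ is positive at $0$ and at $\bar n(v)$, we get $H_{\{v,w\}}=\{\bar n(w)\}$. For $S=V$, choose a positive vector $p$ with $p_2\ge\rho_1p_1$, $p_1\ge\rho_2p_3$ and $p_3\ge\rho_3p_2$. Then $p\cdot f\ge0$ on $\EE_V$, so $f=0$ on $H_V$. By Corollary \ref{CorAll}, $T_*=\infty$.

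Suppose now that all $\rho_i<1$, which is the accelerating case of \cite[Example 5]{CKS}. By \eqref{formula}, the residents are $1,3,2,1,3,\dots$ in turn. The first phase lasts $2\kappa/f_{3,1}$. The following phases begin with the next invader at distance $\kappa,\ \kappa\rho_1,\ \kappa\rho_1\rho_2,\dots$ below $1$. The invasions therefore accumulate at
\[
s_\infty=\frac{2\kappa}{f_{3,1}}+\frac{\kappa}{1-\rho_1\rho_2\rho_3}\Big(\frac1{f_{2,3}}+\frac{\rho_1}{f_{1,2}}+\frac{\rho_1\rho_2}{f_{3,1}}\Big).
\]
Since $\varphi(V)=0$, we have $\beta(t)=(1,1,1)$ for all $t\ge s_\infty$. By Theorem \ref{ThmLimit}(iii), the time-averaged densities then solve $f(n)=0$. No stability of this equilibrium has been used.

\subsection{No limit on an open set of parameters}

\begin{example}\label{ExNo}
Let $\GG$ be the path $1\to2\to3\to4$, with $\alpha\in(1,2)$ and $\beta^0=(1,1-\kappa,0,0)$. For $\theta,\lambda>0$, take $d_v=1$ and choose $b$ and $C$ such that
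\begin{align*}
f_1&=1-n_1-3n_3, & f_2&=4-n_2-3n_1-3n_4,\\
f_3&=3+\theta-n_3-3n_2-(2+\theta)n_4, & f_4&=\lambda(1-n_4).
\end{align*}
\end{example}

Traits $2$ and $3$ join the resident $1$ one after the other, and the three settle at a stable equilibrium. Trait $4$ then invades and turns their interaction into a system of May--Leonard type \cite{ML75}, with an attracting heteroclinic cycle.

\begin{theorem}\label{ThmNo}
One can choose $\theta,\lambda,\alpha$ such that, for all $(b,d,C,\alpha)$ in a neighbourhood of the parameters of Example \ref{ExNo}, the time $T_*$ is finite and $\beta^K(T_*+h)$ fails to converge in law for every small $h>0$.
\end{theorem}

\subsection{A random limit}

\begin{example}\label{ExRandom}
Let $V=\{0,1,2\}$, $\alpha=1$ and $N^K(0)=(K,0,0)$. Take $b_v=2$, $d_v=1$, $m(0,1)=m(0,2)=1/2$, $m(1,1)=m(2,2)=1$, and
\[
f_0=1-n_0-2n_1,\qquad f_1=1-n_1,\qquad f_2=1-2n_0-n_2.
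\]
\end{example}

The matrix $C$ is triangular up to a permutation, hence diagonally stable. Trait $1$ is fed at time $0$, and $\beta(t)=(1,t,0)$ on $[0,1]$. At time $1$ the marginal trait $2$ becomes fit just as its only source of mutants is eliminated. This time is critical.

\begin{theorem}\label{ThmRandom}
In Example \ref{ExRandom}, for every small $h>0$, $\beta^K_2(1+h)$ converges in law to a variable that equals $h$ with probability $1-e^{-1/2}$ and $0$ otherwise.
\end{theorem}

\section{Proofs}\label{SecProofs}

The argument has four parts.
\begin{enumerate}
\item The Appendix gives estimates that hold at all times simultaneously and assume nothing about the residents. They imply Theorem \ref{ThmLimit}.
\item During a time $\eps\log K$, the dominant traits follow an exact solution of \eqref{LV} in logarithmic coordinates. This reduces the computation of $F$ to a question about \eqref{LV}.
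\item Once $F$ is known, the upper and lower bounds of Theorem \ref{ThmLimit} agree after every non-critical time. This gives Theorem \ref{ThmConv}.
\item The same comparison with \eqref{LV} gives the converse in Corollary \ref{CorAll} and the two counterexamples.
\end{enumerate}

The letters $s,t,h$ denote rescaled times and $\sigma,\tau$ unscaled times. We fix a large horizon $T$, and $\delta$ always lies in $(0,(1\wedge\kappa)/8)$. The constant $A>\max_vr_v/c_{v,v}$ is the one of Lemma \ref{LemBasic}, and
\[
\Lambda:=\max_v\Big(2b_v+d_v+A\sum_wc_{v,w}\Big).
\]
Solutions of \eqref{LV} that start in $[0,A]^V$ stay there. Mutants of trait $w$ are produced by the other traits at rate
\[
I_w:=\mu_K\sum_{v:(v,w)\in E}b_vm(v,w)N_v^K .
\]

\subsection{Proof of Theorem \ref{ThmLimit}}\label{SecLimit}
Lemmas \ref{LemBasic}(a) and \ref{LemEqui} give tightness, show that $\beta$ and $F$ are $\Lambda$-Lipschitz in each coordinate, and give $\beta_v-\kappa\le\beta_w$ and $\beta_w\le1$.

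By Skorokhod's representation theorem we may assume that $(\beta^K,L^K)$ converges almost surely along a subsequence. After a further extraction, the conclusions of the Appendix hold for all large $K$, for each $\delta$ in a sequence tending to $0$.

If $\beta_w(t)>0$, Lemma \ref{LemLineage} provides lineages with a bounded number of steps. Letting $K\to\infty$ and $\delta\to0$, we extract a viable lineage with final weight at least $\beta_w(t)$. This proves (i).

On a compact interval where $\beta_w>0$, we eventually have $N^K_w\ge K^\delta$ for small $\delta$. If also $\beta_w>\beta_v-\kappa$ for all $(v,w)\in E$, then $I_w\le K^{-\delta}N^K_w$. So (ii) follows from Lemma \ref{LemBasic}(b).

Since $n^K_v(t\ell)\le K^{\beta^K_v(t)-1}$, the function $L_v$ is locally constant on $\{\beta_v<1\}$. Let $t>0$ be a point of differentiability of $L$ with $\beta_v(t)=1$. By (ii), $\beta_v-F_v$ is constant near $t$, and $\beta_v$ is maximal at $t$. Hence $f_v(\dot L(t))=0$, which proves (iii).\qed

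\smallskip
The function $B_w\vee0$ is also $\Lambda$-Lipschitz. For $s<t$, a lineage ending at $(w,s)$ can be prolonged to $t$, and a lineage ending at $(w,t)$ can make at time $s$ all its steps after $s$. Either operation lowers the final weight by at most $\Lambda(t-s)$, and preserves viability if that weight exceeded $\Lambda(t-s)$. So if $T_*<\infty$, continuity shows that all limit points $(\beta,F)$ agree on $[0,T_*]$ and satisfy $\beta=B\vee0$ there.

\subsection{Comparison with the Lotka--Volterra system}

\begin{lemma}\label{LemShadow}
Let $\eps=\delta/(10\Lambda)$. W.h.p.\ the following holds for all $s\le T$ and $S\subset V$ such that $\beta^K_v(s)\ge1-\delta$ for $v\in S$ and $\beta_u^K(s)\le1-3\delta$ for $u\notin S$. If $y$ solves \eqref{LV} on $S$, with $y(0)\in[0,A]^S$ and $|\log y_v(0)-\log n^K_v(s\ell)|\le K^{-\delta/4}$ for $v\in S$, then for all $\sigma\le\eps\ell$,
\[
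|\log n^K_v(s\ell+\sigma)-\log y_v(\sigma)|\le K^{-\delta/8}\quad(v\in S),\qquad n^K_u(s\ell+\sigma)\le K^{-2\delta}\quad(u\notin S).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{LemEqui}, on $[s,s+\eps]$ the exponents are at least $1-2\delta$ on $S$ and at most $1-2\delta$ off $S$. This gives the second bound. It also gives $N^K_v\ge K^\delta$ and $I_v\le K^{-\delta}N^K_v$ for $v\in S$. Let $\Delta(\sigma)$ be the maximum over $v\in S$ of the first difference. Lemma \ref{LemBasic}(b) and the inequality $|a-a'|\le A|\log a-\log a'|$ on $(0,A]$ yield
\[
\Delta(\sigma)\le3K^{-\delta/4}+\Lambda\int_0^\sigma\Delta .
\]
By Gronwall's lemma, $\Delta(\sigma)\le3K^{-\delta/4+\delta/10}\le K^{-\delta/8}$.
\end{proof}

Given $t\le T_*$, choose $\delta$ so small that $\beta_u(t)\le1-4\delta$ off $S(t)$. The lemma then applies with $S=S(t)$ at $s=t$ and, if $t>0$ and $\delta$ is small, at $s=t-\eps/2$. We call the solution with $y(0)=(n^K_v(s\ell))_{v\in S}$ the \emph{shadow started at $s$}.

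\begin{lemma}\label{LemODE}
Let $(y^j,T_j)$ be admissible for $S$. Along a subsequence, the functions
\[
x^j_v(t)=-\frac{\log y^j_v(tT_j)}{T_j}\quad(v\in S),\qquad L^j(t)=\int_0^ty^j(sT_j)\,ds
\]
converge uniformly on $[0,1]$ to Lipschitz functions $x$ and $L$. These satisfy $x_v(t)=-r_vt+(CL(t))_v\ge0$ for $v\in S$, and $\dot L(t)\in\EE_S$ for almost every $t$.
\end{lemma}

\begin{proof}
The $y^j$ are uniformly bounded, and $x^j_v(t)=x^j_v(0)-r_vt+(CL^j(t))_v$ with $x^j_v(0)\to0$. This gives compactness, the identity and $x\ge0$. On $\{x_v>0\}$ the function $L_v$ is locally constant. Almost everywhere on $\{x_v=0\}$ we have $f_v(\dot L)=-\dot x_v=0$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmConv}}
\emph{The slope.} We claim that $F^K(t+h)-F^K(t)\to h\varphi$ in probability for small $h$. In case (b) of Definition \ref{DefCrit} this is immediate, as $n^K$ is bounded w.h.p. In case (a), the shadow started at $t$ satisfies $\log y_v(0)/\ell\to0$ in probability. From any subsequence we can therefore extract one along which $(y,h\ell)$ is almost surely admissible. The claim follows from Lemma \ref{LemShadow} and Definition \ref{DefAv}.

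Now fix a limit point. Its function $F$ is deterministic and has slope $\varphi$ just after $t$. Let $g_w(h)$ be the right-hand side of \eqref{formula}. By Theorem \ref{ThmLimit}(i), it suffices to prove that
\[
B_w(t+h)\le g_w(h)\le\beta_w(t+h)
\]
for all $h$ below a deterministic positive constant.

\emph{Upper bound.} Take a viable lineage ending at $(w,t+h)$. Let $v$ be a trait that it occupies at time $t$. Among the traits that it visits from then on, including $v$, let $u$ have the largest slope. The final weight is at most
\[
\beta_v(t)-\kappa d(v,u)+h\varphi_u-\kappa d(u,w).
\]
Viability on arrival at $u$ gives $\beta_v(t)-\kappa d(v,u)\ge-\Lambda h$. There are finitely many pairs $(v,u)$, so for small $h$ this forces $\beta_v(t)-\kappa d(v,u)\ge0$. Then $B_u(t)\ge\beta_v(t)-\kappa d(v,u)\ge0$, and the final weight is at most $g_w(h)$.

\emph{Lower bound.} Since $\beta_w\ge\beta_u-\kappa d(u,w)$, it suffices to show
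\begin{equation}\label{lower}
\beta_u(t+h)\ge\beta_u(t)+h\varphi_u\qquad\text{whenever }B_u(t)\ge0 .
\end{equation}
If $\beta_u(t)>0$, this follows from Theorem \ref{ThmLimit}(ii). If $u$ is marginal and $\varphi_u\le0$, it is trivial. Otherwise $u$ is fed by some $v$. By Theorem \ref{ThmLimit}(ii) and continuity, it is then enough to prove that $\beta_u>0$ just after $t$. If $\varphi_v>0$, we have
\[
\beta_u(t+h)\ge\beta_v(t+h)-\kappa d(v,u)\ge h\varphi_v>0 .
\]

It remains to treat the case where the population rests at $\bar n$ just after $t$, with $\bar n_v>0$ and $d(v,u)=\alpha\in\N$. Fix $s_1<s_2$ in the resting interval and a shortest path $v=v_0,\dots,v_\alpha=u$. By Lemma \ref{LemBasic}(d) and induction, there is $a>0$ such that, w.h.p.,
\[
N^K_{v_j}\ge aK^{1-j\kappa}\quad\text{on }[s_1\ell+2\alpha,s_2\ell],\qquad j\le\alpha-1 .
\]
On this interval $I_u$ is therefore bounded below by a positive constant. The individual birth and death rates of $u$ are within $\varphi_u/4$ of their values at $\bar n$. Until one of these bounds fails, $N^K_u$ dominates a linear birth and death process with growth rate $\varphi_u/2$ and immigration at a constant rate, whose law does not depend on $K$. Almost surely, one of its immigrants founds a surviving family, and such a family grows like $e^{\varphi_u\sigma/2}$ \cite[Chapter III]{AN72}. Hence $\beta_u(s_2)\ge(s_2-s_1)\varphi_u/2>0$.\qed

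\subsection{Proofs of Propositions \ref{PropAv} and \ref{PropRest}}

\begin{proof}[Proof of Proposition \ref{PropAv}]
In Lemma \ref{LemODE} we have $L(1)\in\operatorname{conv}\EE_S$ and $f_v(L(1))=-x_v(1)\le0$ for $v\in S$. So $L(1)\in H_S$. Since $f$ is affine, the averages in Definition \ref{DefAv} converge to $f(L(1))$ along the subsequence. This proves (i).

For (ii), an equilibrium $\bar n$ saturated in $S$ exists. Indeed, Brouwer's theorem gives a fixed point of the bounded map
\[
n\mapsto\Big(c_{v,v}^{-1}\Big(r_v-\sum_{w\ne v}c_{v,w}n_w\Big)_+\Big)_{v\in S}.
\]
For $e\in\EE_S$ we have $e_vf_v(e)=0$ for all $v$, and therefore
\begin{equation}\label{VL}
\bar n^\top Df(e)=(\bar n-e)^\top Df(e)=-e^\top Df(\bar n)+(\bar n-e)^\top DC(\bar n-e)\ge0 .
\end{equation}
Equality forces $Ce=C\bar n$. If $n\in H_S$, then $\bar n^\top Df(n)\le0$. So $n$ is a convex combination of equilibria for which equality holds, and $f(n)=f(\bar n)$.
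\end{proof}

\begin{proof}[Proof of Proposition \ref{PropRest}]
In cases (i) and (ii) we use the shadow started at $s=t$, and in cases (iii) and (iv) the one started at $s=t-\eps/2$. In all cases $\bar n$ is stable in $S$; for (i) this is shown below. By Lemma \ref{LemShadow}, it suffices to show that the shadow enters any given neighbourhood of $\bar n$ by time $(t-s)\ell+o(\ell)$. This is clear in case (ii). In case (iii) the shadow starts in that neighbourhood w.h.p., which also gives the additional claim.

In case (i), uniqueness of $\bar n$ follows from \eqref{VL}. We use the classical Lyapunov function \cite{HS98}
\[
U(y)=\sum_{v\in S}D_v\big(y_v-\bar n_v-\bar n_v\log(y_v/\bar n_v)\big)\ge0,
\]
where the logarithmic term is absent if $\bar n_v=0$. For some $a>0$,
\[
\dot U=y^\top Df(\bar n)-(y-\bar n)^\top DC(y-\bar n)\le-a|y-\bar n|^2 .
\]
So $\bar n$ is stable in $S$. Since $U(y(0))=o(\ell)$, the shadow spends a time $o(\ell)$ outside any neighbourhood of $\bar n$.

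In case (iv), $y(0)\to\bar m$ in probability. Write $y_R$ for the coordinates in $R$. For every $\rho>0$ there is a small $\eta>0$ such that, w.h.p., $|y_R-\bar m|\le\rho$ as long as $y_w\le\eta$. To see this, choose a neighbourhood of $\bar m$ whose orbits under the flow on $R$ stay within $\rho/2$ of $\bar m$, and lie well inside that neighbourhood at some fixed later time. For small $\eta$, continuous dependence gives the same return for $y_R$, and we iterate.

If $\rho$ and $\eta$ are small, $\log y_w$ grows at rate at least $f_w(\bar m)/2$ until $y_w=\eta$. At time $\eps\ell/2$ we have $\log y_w=o(\ell)$, because $\beta_w(t)=1$. So $y_w$ reaches $\eta$ by time $\eps\ell/2+o(\ell)$. At that moment $y$ lies in a fixed compact subset of the basin of $\bar n$, and it approaches $\bar n$ in a further bounded time.
\end{proof}

\subsection{Proof of Corollary \ref{CorAll}}
For (i), apply Theorem \ref{ThmConv} at $t=T_*$. The function $F$ on $[0,t]$ determines $S(t)$, and hence $F$ just after $t$. Two continuous functions obeying this rule therefore cannot separate.

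Under the initial conditions of (ii), every limit point satisfies $\max_{v:r_v>0}\beta_v\equiv1$. Otherwise this maximum equals $\beta_v(s)=1$ at some time $s$ and is less than $1$ on an interval $(s,t)$. Equilibria are supported on traits with positive $r$, so $L$ is constant on $(s,t)$ by Theorem \ref{ThmLimit}(iii). Then $\beta_v$ exceeds $1$ just after $s$ by Theorem \ref{ThmLimit}(ii), a contradiction.

If the diameter is less than $\alpha$, it follows that all exponents are positive, so no trait is ever marginal. Hence (1) implies (2), and (2) clearly implies (3).

In the setting of (iii), Proposition \ref{PropRest}(i) applies at every finite $t\le T_*$. The saturated equilibrium $\bar n$ is nonzero, since $S(t)$ contains a trait with positive $r$. A marginal trait is at distance exactly $\alpha$ from every $v$ with $\bar n_v>0$, so it is fed. This proves (iii).

Finally, suppose that $S$ is not averaging. It contains a trait with positive $r$, as otherwise $\EE_S=\{0\}$. Take an admissible sequence whose averages have two distinct limit points. Put $K_j=\lfloor e^{T_j/\eps}\rfloor$, with $\eps$ as in Lemma \ref{LemShadow} and $A_0$ a bound on the total mass of the $y^j(0)$ and on $|V|$, increased by $1$. We thin out the sequence so that the $K_j$ increase strictly and both limit points remain.

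Let $\beta^0$ equal $1$ on $S$ and $1-4\delta$ off $S$. Take $N^K_v(0)=\lfloor K^{\beta^0_v}\rfloor$, except that $N^{K_j}_v(0)=\lfloor K_jy^j_v(0)\rfloor$ for $v\in S$. Assumption \ref{AssInit} holds. On $[0,\eps]$ all limiting exponents exceed $0\vee(1-\kappa)$. By Theorem \ref{ThmLimit}(ii) and Lemma \ref{LemShadow},
\[
\beta^{K_j}(\eps)=\beta^0+F^{K_j}(\eps)+o(1)=\beta^0+\frac{\eps}{T_j}\int_0^{T_j}f(y^j(\sigma))\,d\sigma+o(1)
\]
in probability. So (3) fails.\qed

\subsection{Proof of Theorem \ref{ThmNo}}
Let $\bar m$ be an equilibrium with support $R$. Suppose that it is linearly stable in $R$, meaning that all eigenvalues of the Jacobian $J$ of the system on $R$ have negative real part. If $f_w(\bar m)>0$, then $\bar m$ is hyperbolic on $R\cup\{w\}$, with one unstable direction. We call the branch $\xi$ of its unstable manifold in $\{y_w>0\}$ the \emph{outgoing orbit}. By the unstable manifold theorem, it depends continuously on the parameters on compact time intervals.

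\begin{lemma}\label{LemOut}
There are $\eta,a>0$ with the following property. Parametrise $\xi$ so that $\xi_w(0)=\eta$. Every solution on $R\cup\{w\}$ that starts close enough to $\bar m$ with $y_w(0)>0$ first reaches $\{y_w=\eta\}$ at distance $O(y_w(0)^a)$ from $\xi(0)$.
\end{lemma}

\begin{proof}
Near $\bar m$ we may use $z=\log y_w$ as time. Then $dy_R/dz=G(y_R,e^z)$, where $G(\bar m,0)=0$ and $\partial_1G(\bar m,0)=J/f_w(\bar m)$. Hence there are a scalar product, a ball around $\bar m$, and $a,\eta>0$ such that
\[
\langle x-x',G(x,e^z)-G(x',e^z)\rangle\le-a|x-x'|^2
\]
for $x,x'$ in the ball and $e^z\le\eta$. Decreasing $\eta$ makes the ball forward invariant. The distance between $y_R$ and $\xi_R$ thus contracts at rate $a$ while $z$ runs from $\log y_w(0)$ to $\log\eta$.
\end{proof}

In particular, the attraction hypothesis of Proposition \ref{PropRest}(iv) holds if $\xi$ converges to a linearly stable equilibrium, and this is an open condition on the parameters.

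\smallskip
\emph{Step 1: the invasion of trait $3$.} Consider the parameters of Example \ref{ExNo} with $y_4=0$. The equilibrium
\[
\bar m=(1-3\theta/28,\ 1+9\theta/28,\ \theta/28)
\]
has characteristic polynomial $\prod_i(z+\bar m_i)+27\bar m_1\bar m_2\bar m_3$. For small $\theta$ it is linearly stable by the Routh--Hurwitz criterion. We show that the outgoing orbit of $(1,1,0)$ converges to $\bar m$. Along solutions,
\[
\dot f_1=-y_1f_1-3y_3f_3,\qquad \dot f_2=-y_2f_2-3y_1f_1,\qquad f_3=3f_2-9f_1+\theta-28y_3 .
\]
Let $\rho$ be small and $\theta\le\rho^2$. Start within $\rho^2$ of $(1,1,0)$, with $y_3>0$. While $y$ is within $\rho$ of this point, the first two identities give $f_1,f_2=O(\rho^2)$, and then the third gives $y_3=O(\rho^2)$. So $y$ is within $O(\rho^2)$ of $(1,1,0)$, and it never leaves the $\rho$-neighbourhood.

Put $\Gamma=\limsup(|f_1|+|f_2|)$ and $\Delta=\limsup|y_3-\theta/28|$, as time tends to infinity. The three identities give $\Gamma=O(\rho)(\Gamma+\Delta)$. Comparing $\dot y_3=y_3f_3$ with logistic equations gives $\Delta=O(\Gamma)$. Hence $\Gamma=\Delta=0$, and $y\to\bar m$.

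\smallskip
\emph{Step 2: a trapping region.} For $y_1,y_2,y_3>0$, put
\[
\Sigma=y_1+y_2+y_3,\qquad Q=y_1y_2+y_2y_3+y_3y_1,\qquad W=\log(y_1y_2y_3/\Sigma^3).
\]
When $y_4=1$ we have $f_i=1-y_i-3y_{i-1}$, with indices modulo $3$. Therefore
\[
\dot W=-\Sigma\,(1-3Q/\Sigma^2),\qquad \dot\Sigma=\Sigma-\Sigma^2-Q\ge\Sigma\,(1-4\Sigma/3).
\]
The factor $1-3Q/\Sigma^2$ is nonnegative and vanishes only on the diagonal, where $W=-\log27>-4$. By homogeneity and compactness, it is at least some $q>0$ on $\{W\le-4\}$. Let
\[
\mathcal D=\{W<-4,\ \ \Sigma>1/2,\ \ y_1,y_2,y_3<3,\ \ |y_4-1|<\eta_0\}.
\]
Choose $\eta_0$ small, independently of $\lambda$ and of $\theta\le1$. Then $\dot W\le-q/3$ on $\mathcal D$, and each of the defining inequalities is strictly preserved by the flow at the corresponding boundary. Only a uniform bound on the perturbation of $f$ is involved. So for fixed $\lambda$ and all nearby parameters, $\mathcal D$ is forward invariant and $\dot W\le-q/4$ on it. Fix $\theta$ so small that Step 1 applies and $(\bar m,1)\in\mathcal D$.

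Let $\xi$ be the outgoing orbit of $(\bar m,0)$ in the direction of trait $4$, and let $R=\{1,2,3\}$. For the parameters of the example, $\xi_4$ is a logistic curve of rate $\lambda$. In a norm adapted to the linear stability of $\bar m$, the distance $|\xi_R-\bar m|$ grows at rate $O(\xi_4)$ as long as it is small, uniformly in $\lambda$. Up to the time when $\xi_4=1-\eta_0/2$, the integral of $\xi_4$ is $\lambda^{-1}\log(2/\eta_0)$. Thus $\xi$ enters $\mathcal D$ if $\lambda$ is large. Fix such a $\lambda$. For all nearby parameters $\xi$ still enters $\mathcal D$, and so
\begin{equation}\label{escape}
\limsup_{\tau\to\infty}\tau^{-1}\log(\xi_1\xi_2\xi_3)(\tau)\le-q/4 .
\end{equation}

\emph{Step 3: $\tau^{-1}\log\xi(\tau)$ has no limit.} Suppose it converges to $g$. Lemma \ref{LemODE}, applied with $y^j=\xi$, gives $x(t)=-gt\ge0$. Hence there is an equilibrium $e$ with $f(e)=g\le0$. By \eqref{escape}, $e_1e_2e_3=0$.

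For the parameters of the example no such equilibrium exists. Saturation forces $e_4=1$. If, say, $e_3=0$, then $e_1=1$, then $e_2=0$, and then $f_3(e)=1>0$. By compactness, none exists for nearby parameters either.

\smallskip
\emph{Step 4: the stochastic process.} Take $\kappa<1$ close to $1$. We follow the exponents by Theorem \ref{ThmConv}, using Remark \ref{RemKink} and Proposition \ref{PropRest}(iii) between invasions.

By Proposition \ref{PropRest}(i), the population first rests at $(1,0,0,0)$. Trait $2$ reaches exponent $1$ at a time $s_1$. Trait $3$ appears when $\beta_2=\kappa$, so $0<\beta_3(s_1)=O(1-\kappa)$, and $B_4=-\infty$ up to $s_1$. The competition matrix of $\{1,2\}$ is triangular, hence diagonally stable, and the population next rests at $(1,1,0,0)$. Trait $3$ now has slope $\theta$ and reaches $1$ at a time $s_2$, at which $0<\beta_4(s_2)=O(1-\kappa)<1$. By Step 1 and Proposition \ref{PropRest}(iv), the population then rests at $(\bar m,0)$ until trait $4$ reaches $1$ at a time $s_3$. No trait is marginal at $0$, $s_1$ or $s_2$. All the conditions used are open, so the same description holds for nearby parameters, with perturbed equilibria. In particular $T_*\ge s_3$.

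Let $y$ be the shadow started at $s_3-\eps/2$. Then $y(0)\to(\bar m,0)$ and $y_4(0)=K^{-\eps f_4(\bar m,0)/2+o(1)}$ in probability. Let $\tau_K$ be the time at which $y_4$ reaches the level $\eta$ of Lemma \ref{LemOut}. We have $\tau_K\le\eps\ell/2+o(\ell)$, as in the proof of Proposition \ref{PropRest}(iv). The reverse inequality holds because $\beta_4<1$ before $s_3$. By Lemma \ref{LemOut}, w.h.p.\ $|y(\tau_K)-\xi(0)|\le K^{-a'}$ for some $a'>0$.

Gronwall's lemma in logarithmic coordinates now gives $\log y(\tau_K+\sigma)-\log\xi(\sigma)\to0$, uniformly in $0\le\sigma\le a'\ell/(2\Lambda)$. Since $\log\xi$ is Lipschitz, for every small $h>0$,
\[
\beta^K_v(s_3+h)-1-\frac{\log\xi_v(h\log K)}{\log K}\longrightarrow0\quad\text{in probability},\qquad v\in V.
\]
As $\log(K+1)-\log K\to0$, convergence in law of $\beta^K(s_3+h)$ would imply convergence of $\tau^{-1}\log\xi(\tau)$. This contradicts Step 3. In particular $T_*=s_3$.\qed

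\subsection{Proof of Theorem \ref{ThmRandom}}
Let $y$ be the shadow started at $1-\eps/2$, with $S=\{0,1\}$. The sum $\Sigma=y_0+y_1$ satisfies
\[
\dot\Sigma=\Sigma(1-\Sigma),\qquad \Sigma(0)\to1,\qquad \frac{d}{d\sigma}\log(y_0/y_1)=-\Sigma .
\]
Let $\tau_K$ be the time, on the clock of $N^K$, at which $y_0=y_1$. Then $\tau_K/\ell\to1$. Before the shadow starts, $n_0^K=1+o(1)$ uniformly, by Lemma \ref{LemShadow} at time $0$ and Proposition \ref{PropRest}. Thus, for small $h$, uniformly over $\tau_K+\sigma\in[0,(1+h)\ell]$ and in probability,
\begin{equation}\label{zeta}
n^K_0(\tau_K+\sigma)=(1+o(1))\,\zeta(\sigma),\qquad \zeta(\sigma):=\frac1{1+e^\sigma}.
\end{equation}

The pair $(N^K_0,N^K_1)$ evolves autonomously and determines $\tau_K$. We condition on it. For small $h$, Lemma \ref{LemEqui} gives $N^K_2\le K^{1/3}$ w.h.p.\ up to time $(1+h)\ell$, so w.h.p.\ no death is caused by competition within trait $2$. We may therefore replace $N^K_2$ by a linear birth and death process with birth rate $2$, death rate $1+2n^K_0$, and Poisson immigration at rate $n_0^K$.

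Put $\Phi_K(\sigma)=\int_0^\sigma(1-2n^K_0(\tau_K+\cdot))$ and $\sigma_K=(1+h)\ell-\tau_K$. By Kendall's formula \cite{Ken48}, the family of an immigrant that arrives at time $\tau_K+\sigma$ is alive at time $(1+h)\ell$ with probability
\[
q_K(\sigma)=e^{-\Phi_K(\sigma)}\Big/\Big(e^{-\Phi_K(\sigma_K)}+2\int_\sigma^{\sigma_K}e^{-\Phi_K}\Big).
\]
Given survival, its size is geometric with mean $e^{\Phi_K(\sigma_K)-\Phi_K(\sigma)}/q_K(\sigma)$.

By \eqref{zeta}, $e^{-\Phi_K}$ converges to $4\zeta(1-\zeta)=-4\zeta'$, and it is $O(e^{-\sigma})$ for $\sigma\ge0$. Hence $q_K\to(1-\zeta)/2$. For $\sigma\le-2$ the growth rate is at most $-1/3$, so $q_K(\sigma)\le e^{(\sigma+2)/3}$ by a first moment bound. The number of surviving families is Poisson, and by dominated convergence its mean satisfies
\[
\int n^K_0(\tau_K+\sigma)\,q_K(\sigma)\,d\sigma\longrightarrow\frac12\int_\R\zeta(1-\zeta)=\frac12 .
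\]
The same bounds show that the arrival times $\sigma$ of these families are tight. Since $\Phi_K(\sigma_K)=h\ell+o(\ell)$, each of them has size $K^{h+o(1)}$.\qed

\appendix
\section{Pathwise estimates for the subpopulation sizes}

We use the notation of Section \ref{SecProofs} and drop the superscript $K$ from $N^K$. Apart from the arrival of mutants at rate $I_w$, each individual of trait $w$ reproduces at rate $b_w+O(\mu_K)$ and dies at rate $b_w-f_w(n^K)$. The martingale $N_we^{-\Phi}$ used below is the basic tool of \cite{CMT21}; here $\Phi$ is random.

\begin{lemma}\label{LemBasic}
There are constants $A,a>0$ such that, w.h.p., the following hold for all $w\in V$ and $0\le\sigma\le\tau\le T\ell$.
\begin{enumerate}[(a)]
\item $\sum_vN_v(\tau)\le AK$.
\item If $N_w\ge K^\delta$ on $[\sigma,\tau]$, then
\[
\log N_w(\tau)-\log N_w(\sigma)-\int_\sigma^\tau f_w(n^K)\ge-K^{-\delta/4}.
\]
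If moreover $I_w\le K^{-\delta}N_w$ on $[\sigma,\tau]$, the left-hand side is at most $K^{-\delta/4}$.
\item $N_w(\tau)\ge\frac12e^{-\Lambda(\tau-\sigma)}N_w(\sigma)$, provided the right-hand side is at least $K^\delta$.
\item If $(v,w)\in E$ and $\mu_KN_v(\sigma)\ge K^{2\delta}$, then $N_w(\sigma+2)\ge a\mu_KN_v(\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The total size $Z$ increases at rate at most $Z\max_vb_v$ and decreases at rate at least $Z^2\min_vc_{v,v}/(|V|K)$. Take $A\ge2A_0$ so large that the second rate is at least twice the first when $Z\ge AK/2$. The generator applied to $2^Z$ is then nonpositive on $\{Z\ge AK/2\}$, and at most $O(K)2^{AK/2}$ elsewhere. By optional stopping, $Z$ reaches $AK$ before time $T\ell$ with probability $O(K\ell)2^{-AK/2}$. From now on we stop the process when this happens, so that all individual rates are at most $\Lambda$.

(b) Consider the sum of the jumps of $\log N_w$ caused by births from parents of trait $w$ and by deaths, counted only while $N_w\ge K^\delta$. Its compensator is
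\[
\int\mathbf 1_{\{N_w\ge K^\delta\}}\big(f_w(n^K)+O(K^{-\delta})\big).
\]
Its martingale part has predictable quadratic variation $O(\ell K^{-\delta})$. By Doob's inequality, this martingale stays below $K^{-\delta/3}$ in absolute value w.h.p. The remaining jumps are due to mutants and are positive. Those that occur while $N_w\ge K^\delta$ and $I_w\le K^{-\delta}N_w$ have expected sum at most $T\ell K^{-\delta}$, so their sum is at most $K^{-\delta/3}$ w.h.p.

(c) Apply (b) from $\sigma$ up to the first time at which $N_w<K^\delta+1$, or up to $\tau$ if this comes earlier. For large $K$, the resulting lower bound is at least $3/2$ times the right-hand side of (c). It therefore exceeds $K^\delta+1$, and the interval extends to $\tau$.

(d) Fix an integer $j$ and condition on the past at time $j$, with $\mu_KN_v(j)\ge K^{3\delta/2}$. Unless (a) or (c) fails, mutants of trait $w$ arrive during $[j,j+1]$ at rate at least $a_1\mu_KN_v(j)$, for a constant $a_1>0$, and each dies at rate at most $\Lambda$. Coupling with constant rates shows that, outside these failures, $N_w(j+1)$ dominates a Poisson variable of mean $a_1e^{-\Lambda}\mu_KN_v(j)$. This variable exceeds half its mean with probability $1-O(K^{-3\delta/2})$. Take a union bound over the $O(\ell)$ values of $j$. For general $\sigma$, put $j=\lceil\sigma\rceil$ and apply (c) to $v$ on $[\sigma,j]$ and to $w$ on $[j+1,\sigma+2]$.
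\end{proof}

\begin{lemma}\label{LemEqui}
For every $\eta>0$, w.h.p., for all $s,t\le T$, $w\in V$ and $(v,w)\in E$,
\[
|\beta^K_w(t)-\beta^K_w(s)|\le\Lambda|t-s|+\eta,\qquad \beta^K_w(t)\ge\beta^K_v(t)-\kappa-\eta .
\]
\end{lemma}

\begin{proof}
For $s\le t$, Lemma \ref{LemBasic}(c) gives $\beta^K_w(t)\ge\beta^K_w(s)-\Lambda(t-s)-2\delta$.

For the other direction, put
\[
Y=\sum_v\mu_K^{d(v,w)}N_v,\qquad \hat\beta_w(s)=\max_v\big(\beta^K_v(s)-\kappa d(v,w)\big)_+ .
\]
Since $d(u,w)\le1+d(v,w)$ for $(u,v)\in E$, the process $e^{-\Lambda\tau}Y(\tau)$ is a nonnegative supermartingale. By the maximal inequality, w.h.p., for all $s'\in\delta\mathbb Z\cap[0,T]$ and $t\in[s',T]$,
\[
\beta^K_w(t)\le\hat\beta_w(s')+\Lambda(t-s')+2\delta .
\]
Applying Lemma \ref{LemBasic}(d) along a shortest path, and then (c), gives
\[
\beta^K_w(s)\ge\hat\beta_w(s')-\Lambda(s-s')-3\delta\qquad\text{for }s\ge s'+\delta.
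\]
For $s'=0$ this holds for all $s\ge0$, by (c) and Assumption \ref{AssInit}. Given $s\le t$, choose $s'\in[s-2\delta,s-\delta]$, or $s'=0$ if $s<\delta$. Then
\[
\beta^K_w(t)-\beta^K_w(s)\le\Lambda(t-s)+(4\Lambda+5)\delta,
\]
which gives the first claim. The second follows from the first and from the lower bound on $\beta^K_w(s)$.
\end{proof}

\begin{lemma}\label{LemLineage}
There is a constant $k_0$, independent of $\delta$, such that w.h.p.\ the following holds for all $w$ and $t\le T$ with $N_w(t\ell)\ge1$. Some lineage ending at $(w,t)$, with fewer than $k_0$ steps, has weights computed from $F^K$ that satisfy
\[
\psi_i(s)\ge\beta^K_{v_i}(s)-5k_0\delta\qquad\text{for all $i$ and }s\in[t_i,t_{i+1}].
\]
In particular, all its weights are at least $-5k_0\delta$.
\end{lemma}

\begin{proof}
Let $\Phi(\tau)=\ell F^K_w(\tau/\ell)+o(1)$ be the integral up to $\tau$ of the individual net growth rate of $w$. For a stopping time $\sigma$ with $N_w(\sigma)\ge1$, and for $\tau\ge\sigma$, put
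\[
Y(\tau)=N_w(\tau)e^{-\Phi(\tau)},\qquad P(\tau)=Y(\sigma)+\int_\sigma^\tau I_we^{-\Phi}.
\]
Then $M=Y-P$ is a martingale, and $d(Y/P)\le dM/P+d\log P$. Also $\log(P(\tau)/P(\sigma))=O(\ell)$ for $\tau\le T\ell$. By optional stopping,
\begin{equation}\label{YP}
Y\le K^\delta P\quad\text{on }[\sigma,T\ell],\qquad\text{with probability }1-O(\ell K^{-\delta}).
\end{equation}

An excursion of $N_w$ away from $0$ ends with a death in state $1$, and such deaths occur at rate at most $\Lambda$. So w.h.p.\ there are at most $\ell^2$ excursions, and \eqref{YP} holds from the starting time of each of them. Moreover, w.h.p.\ no mutant arrives while $I_w<K^{-\delta}$.

Let $\sigma$ be the start of the excursion that contains $t\ell$. Consider the numbers $\mu_KN_v(\tau)e^{-\Phi(\tau)}$ for $(v,w)\in E$ and $\tau\in[\sigma,t\ell]$, together with $N_w(0)$ if $\sigma=0$. Let $X$ be their supremum. If $\sigma>0$, then $N_w(\sigma)=1\le K^\delta I_w(\sigma)$. In both cases \eqref{YP} gives $Y\le K^{3\delta}X$ on $[\sigma,t\ell]$.

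Choose one of these numbers that is at least $X/2$. We obtain a time $s'\le t$ and a value $\gamma$ such that
\begin{equation}\label{back}
\beta^K_w(s)\le\gamma+F^K_w(s)-F^K_w(s')+4\delta\qquad\text{for all }s\in[s',t].
\end{equation}
Here either $s'=0$, $N_w(0)\ge1$ and $\gamma=\beta^K_w(0)$, or $\gamma=\beta^K_v(s')-\kappa$ for some $(v,w)\in E$ with $N_v(s'\ell)\ge1$.

In the second case, repeat the argument with $(v,s')$ in place of $(w,t)$. After $k$ such steps, \eqref{back} gives
\[
0\le\beta^K_w(t)\le2+\Lambda T-k(\kappa-4\delta).
\]
As $4\delta<\kappa/2$, the first case occurs after a bounded number of steps. The trait $v_0$ so reached is present at time $0$. By Assumption \ref{AssInit}, w.h.p.\ $\beta^0_{v_0}>0$ and $\beta^0_{v_0}\ge\beta^K_{v_0}(0)-\delta$. Summing \eqref{back} along the resulting lineage proves the lemma.
\end{proof}

\end{document}
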